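# Mass formulas and thermodynamics of hairy accelerating black holes with many charges or rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed mass formulas and the extended first law for two families of slowly accelerating AdS₄ black holes with scalar hair. The first is static and has any number of charges and dilatons. It contains the $U(1)^4$ C metric of STU supergravity and the one- and two-charge solutions for every dilaton coupling. The second is the recently constructed rotating dyonic solution of $U(1)\times U(1)$ gauged supergravity, which has an axion. In both families the holographic mass equals the conformal mass, and the thermodynamic lengths and volume take a common short form. We classify the Killing vectors for which the first law holds. This yields a time normalization with the correct limit at zero acceleration for every dilaton coupling, which Wang and Ren left as an open problem. For the rotating family we also obtain a BPS bound, saturated by the supersymmetric spindle black holes.

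## 1 Introduction

The C metric describes black holes accelerated by cosmic strings [1], and it admits rotation, charges and a cosmological constant [2]. In AdS, a small acceleration leaves a single black hole suspended from the boundary, with no acceleration horizon [3]. For quantized deficits the horizon is a spindle, and the solution can have a smooth uplift to eleven dimensions [4].

The thermodynamics of these black holes is well developed in Einstein–Maxwell theory. The string tensions enter the first law with conjugate thermodynamic lengths [5], and the time coordinate must be rescaled by a state-dependent factor $\alpha$ [6, 7]. Gregory and Scoins expressed the mass through the thermodynamic charges [8]. Magnetic charge and supersymmetry were included in [9], and the role of $\alpha$ was examined further in [10, 11].

Less is known with scalar hair. Static dilatonic AdS C metrics were constructed in [12, 13]. Wang and Ren [14] obtained a first law for the solutions with one or two charges, observing that $\alpha^2$ can be taken proportional to the unnormalized energy. Their general $\alpha$, however, vanishes with the acceleration. Among hairy solutions they found a normalization with a good limit only at dilaton coupling $\zeta=1$. They gave the two-charge lengths at three couplings.

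Rotating accelerating black holes with hair were conjectured to exist by Ferrero, Inglese, Martelli and Sparks [15], who also conjectured their supersymmetric mass. After progress on non-accelerating STU black holes [16], Vázquez-Poritz constructed such solutions and computed their area, charges and angular momentum [17]. To our knowledge, their mass and first law have not been determined.

Here we treat static solutions with any number of charges, together with the rotating pairwise-equal dyonic solution of [17]. We set $G_4=1$, $g=1/\ell$ and $P=3g^2/8\pi$. From the tensions $\mu_\pm$ we form
$$
\nu_\pm=1-4\mu_\pm,\qquad \Delta=\frac{\nu_++\nu_-}{2},\qquad \varepsilon=\nu_+-\nu_-,\qquad C=\frac{\varepsilon}{4\Delta}, \tag{1.1}
$$
where $\Delta$ and $C$ are the variables of [8]. We show that the holographic mass is given by
$$
M^2=\frac C4\,\Psi-\ell^2C^2\Delta^2+\frac{J^2}{\ell^2\Delta^2}, \tag{1.2}
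$$
where $\Psi$ is the function (4.1) or (5.1) of the thermodynamic charges. Wherever $M^2>0$,
$$
\delta M=T\delta S+\Omega\,\delta J+\sum\Phi\,\delta Q+V\delta P-\lambda_+\delta\mu_+-\lambda_-\delta\mu_-, \tag{1.3}
$$
$$
M=2(TS+\Omega J-PV)+\sum\Phi Q. \tag{1.4}
$$
The sums run over all electric and magnetic charges. No scalar charge appears.

Section 2 presents the solutions, and section 3 computes their holographic energy. Sections 4 and 5 derive the static and rotating thermodynamics, and section 6 discusses the scope of the results. The appendices contain the supporting calculations.

## 2 Accelerating black holes with dilatons and axions

Both families have a metric of the form
$$
ds^2=\frac{W}{(x-y)^2}\left[-F(y)\vartheta_1^2+\frac{dy^2}{F(y)}+\frac{dx^2}{G(x)}+G(x)\vartheta_2^2\right], \tag{2.1}
$$
with
$$
\begin{gathered}
\vartheta_1=\frac{f(x)d\tau+h(x)d\varphi}{W},\qquad \vartheta_2=\frac{f(y)d\varphi-h(y)d\tau}{W},\\
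W=f(x)f(y)+h(x)h(y),\qquad F=g^2(f^2+h^2)-G .
\end{gathered} \tag{2.2}
$$
The angle $\varphi$ has period $2\pi$. The axes are at $x=x_\pm$, where $G$ and $h$ vanish. The horizon is a root $y_h<x_-$ of $F$, and the boundary is at $y=x$.

We call a solution slowly accelerating if $F$, $G$ and $W$ are positive in the exterior, up to and including the boundary, except for the zeros at the horizon and axes. The form (2.1) is preserved by a common Möbius map of $x$ and $y$, with $f,h$ transforming as binary quadratics and $F,G$ as binary quartics.

A star will denote quantities measured with respect to $\partial_\tau$. The horizon generator is $\xi_h=\partial_\tau+\Omega_*\partial_\varphi$, and the metric gives
$$
\nu_\pm=\frac{|G'(x_\pm)|}{2f(x_\pm)},\quad
s\equiv\frac{2S}{\pi}=\frac{(x_+-x_-)f(y_h)}{(x_+-y_h)(x_--y_h)},\quad
T_*=\frac{F'(y_h)}{4\pi f(y_h)},\quad \Omega_*=\frac{h(y_h)}{f(y_h)}. \tag{2.3}
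$$

**Static solutions.** Choose weights $w_I>0$, $I=1,\dots,n$, with $\sum w_I=2$, and scalars $X_I=e^{u_I}$ with $\sum w_Iu_I=0$. The action is $\frac1{16\pi}\int\sqrt{-g}\,\mathcal L$, where
$$
\mathcal L=R-\sum_Iw_I(\partial u_I)^2-\frac14\sum_IX_I^{-2}\mathcal F_I^2+g^2U,\qquad
U=2\Big(\sum_Iw_IX_I\Big)^2-\sum_Iw_IX_I^2 . \tag{2.4}
$$
For $n=4$ and $w_I=1/2$ this is the axion-free sector of STU supergravity. The theories of [14] have $n=2$, $w_1=2\zeta^2/(1+\zeta^2)$, $X_1=e^{-\phi/2\zeta}$ and $X_2=e^{\zeta\phi/2}$.

Put the axes at $x_-=0$ and $x_+=\infty$, and write $y_h=-u$. The solution has $h=0$ and
$$
\begin{gathered}
f=f_\infty\prod_I(x+q_I)^{w_I},\qquad G=x(D+Bx+Dx^2),\\
X_I=\frac{x+q_I}{y+q_I}\sqrt{\frac{f(y)}{f(x)}},\qquad A_I=4Q_I\,\frac{q_I-y}{q_I+y}\,d\tau ,
\end{gathered} \tag{2.5}
$$
with $D,f_\infty>0$. The condition $q_I>u$ keeps the singularities behind the horizon. The electric charges $Q_I=\frac1{16\pi}\oint X_I^{-2}*\mathcal F_I$ obey
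$$
\sigma_I\equiv\frac{32Q_I^2}{w_I}=D(q_I+q_I^{-1})-B. \tag{2.6}
$$
The STU and $n=2$ solutions are due to [12], and non-accelerating black holes with many charges were studied in [18]. Appendix A verifies the field equations for all $n$ and $w_I$.

**Rotating solutions.** With $\mathcal S=\chi+ie^{-\phi}$ and $i=1,2$, the Lagrangian is
$$
\Big[R-\frac{|\partial\mathcal S|^2}{2(\operatorname{Im}\mathcal S)^2}+g^2(4+2\cosh\phi+e^\phi\chi^2)\Big]*1-\frac12\sum_i\mathcal G_i\wedge\mathcal F_i,\qquad
\mathcal G_i=e^{-\phi}*\mathcal F_i+\chi\mathcal F_i. \tag{2.7}
$$
Write $\mathcal F_i=dA_i$ and $\mathcal G_i=d\tilde A_i$. Combine the charges into $\mathcal Q_i=Q_{e,i}+iQ_{m,i}$, with $|\mathcal Q|^2=\sum|\mathcal Q_i|^2$ and $\mathcal Q\cdot\mathcal Q=\sum\mathcal Q_i^2$.

After the substitution given in appendix C, the solution of [17] without Misner strings has $x_\pm=\pm1$ and
$$
\begin{gathered}
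f=f_0+f_2x^2,\qquad h=j(1-x^2),\qquad f_1\equiv f_0+f_2>0,\\
G=(1-x^2)\Big[\Delta f+\tfrac12\varepsilon f_1x+(g^2j^2-4|\mathcal Q|^2)(1-x^2)\Big],\\
\mathsf w\equiv\frac{i-\mathcal S}{i+\mathcal S}=\frac{\mathsf c\,(x-y)}{f_0+f_2xy-ij(1-xy)},\\
A_i+i\tilde A_i=-4\big[L_i(y)\vartheta_1-iL_i(x)\vartheta_2\big],\qquad L_i(x)=f_1\mathcal Q_ix+\mathsf c\,\bar{\mathcal Q}_i(1-x^2).
\end{gathered} \tag{2.8}
$$
The constants and the angular momentum satisfy
$$
\mathsf c=-\frac{8\,\mathcal Q\cdot\mathcal Q}{\varepsilon},\qquad |\mathsf c|^2=j^2-f_0f_2,\qquad J=-\frac{\varepsilon j}{4}. \tag{2.9}
$$

In both families the gauge is fixed so that each boundary potential takes opposite values at the two poles. The chemical potentials are the horizon values of $\xi_h\cdot A$ and $\xi_h\cdot\tilde A$ in this gauge.

## 3 Holographic renormalization

### 3.1 Holographic dictionary and boundary conditions

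All scalars have $m^2\ell^2=-2$, and neither potential has a cubic term. In Fefferman–Graham coordinates,
$$
ds^2=\frac{\ell^2dz^2+g_{(0)}+z^2g_{(2)}+z^3g_{(3)}+\cdots}{z^2},\qquad \phi^a=z\beta_a+z^2\phi^a_{(1)}+\cdots .
$$
Let $\mathcal J_a$ be $\phi^a_{(1)}$ minus the term quadratic in $\beta$ that comes from a cubic boundary term. It is proportional to the source for Neumann or triple-trace conditions, and to the expectation value for Dirichlet conditions. The standard dictionary [19] gives
$$
\langle\mathcal T^i{}_j\rangle=-\frac{\ell}{8\pi}\mathcal W^i{}_j+\delta^i_j\sum_ac_a\beta_a\mathcal J_a,\qquad
\mathcal W^i{}_j=\lim_{z\to0}z^{-1}\hat C^{in}{}_{jn}. \tag{3.1}
$$
Here $\hat C$ is the Weyl tensor of $z^2ds^2$, and the index $n$ denotes the unit normal. The first term is the trace-free part of $g_{(3)}$ and defines the conformal mass [20]. The second is fixed by the trace Ward identity. The constants $c_a$ depend on the boundary condition, and they vanish for the conformal condition of [14].

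The charge of a Killing vector $\xi$ is
$$
E[\xi]=-\oint\sqrt{-g_{(0)}}\,\Big(\langle\mathcal T^\tau{}_i\rangle+\sum\langle\mathcal I^\tau\rangle A_i\Big)\xi^i , \tag{3.2}
$$
where $\mathcal I$ denotes the electric currents. For the axial vector this is the Noether charge, $E[\partial_\varphi]=-J$ [9, 21]. It remains to compute $E_*\equiv E[\partial_\tau]$.

### 3.2 Holographic energy of hairy accelerating black holes

Define
$$
f+ih=\varrho e^{i\gamma},\qquad p=\frac{G}{g^2\varrho^2},\qquad \hat x=\int\frac{dx}{\varrho},\qquad \psi=\frac{x-y}{\sqrt W}=\hat x-\hat y+O(\psi^3),
$$
and let a dot denote $d/d\hat x$. The boundary measure is $g\,d\hat x\,d\varphi$, and $p=\gamma=0$ at the poles. There are three contributions to $E_*$.

- **Gauge fields.** In the static case the charge density is proportional to $(x+q_I)^{-2}$, hence to $\partial_xA_{I\tau}$. In the rotating case it is proportional to $\partial_x\tilde A_{i\varphi}$. On the boundary (2.8) gives $A_i+i\tilde A_i=-4L_i(d\tau-i\,d\varphi)/(f-ih)$, so $\tilde A_{i\varphi}=-A_{i\tau}$. In both cases the contribution is proportional to $[A_\tau^2]_{x_-}^{x_+}=0$.

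- **Scalars.** In the metric $\psi^2ds^2$ we have $|d\psi|^2=g^2(1+\dot p\psi)+O(\psi^2)$, so $z=\psi-\frac12\dot p\psi^2+O(\psi^3)$. Along a normal curve the midpoint $(\hat x+\hat y)/2$ moves by $(p-\frac12)\psi+O(\psi^2)$. The fields $u_I$ and $\mathsf w$ are odd under $x\leftrightarrow y$, so each equals $\psi\,\beta(\text{midpoint})+O(\psi^3)$. Therefore
$$
\phi_{(1)}=(p-\tfrac12)\dot\beta+\tfrac12\dot p\,\beta. \tag{3.3}
$$
In the static case $\beta_I=f/(x+q_I)-f'/2$, which obeys $\dot\beta_I=-\beta_I^2+\frac12\sum_Jw_J\beta_J^2$. We use the cubic term of the superpotential $\sum w_IX_I$, which for $n=2$ is the triple-trace coupling of [14]. Then
$$
\mathcal J_I=\phi_{(1)I}-\tfrac12\Big(\beta_I^2-\tfrac12\sum_Jw_J\beta_J^2\Big),\qquad
\sum_Iw_I\beta_I\mathcal J_I=\frac12\frac{d}{d\hat x}\Big(p\sum_Iw_I\beta_I^2\Big).
$$
This integrates to zero. In the rotating case there is no cubic term, and $\beta=\mathsf c\,e^{i\gamma}$. Each real component gives $\beta_a\mathcal J_a=\frac12\frac{d}{d\hat x}[(p-\frac12)\beta_a^2]$. This also integrates to zero, since $\beta=\mathsf c$ at both poles.

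- **Weyl tensor.** Appendix B shows that $\mathcal W^\tau{}_\tau$ is a total derivative, with integral
$$
E_*=\frac{g^2}{4}\Big[-\frac{\ddot p}{6}-\frac{\dot p^2}{8}+\frac{3\dot\gamma^2}{8}\Big]_{x_-}^{x_+}. \tag{3.4}
$$

The holographic energy therefore equals the conformal one for all the boundary conditions above.

At the poles, $g^2\dot p=\mp2\nu_\pm$ and $g^2\ddot p=G''-3G'f'/f$. Also $\dot\gamma^2=h'^2$ takes the same value at both poles. Hence
$$
E_*=\frac\Psi4-\ell^2C\Delta^2,\qquad \Psi\equiv-\frac16\Big[G''-\frac{3G'f'}{f}\Big]_{x_-}^{x_+}. \tag{3.5}
$$
For (2.5), the bracket equals $2B-3D\sum w_I/q_I$ at $x=0$, and its value at infinity follows from $q_I\to1/q_I$. Evaluating it also for (2.8), we find
$$
\Psi_{\rm static}=\frac D2\sum_Iw_I(q_I-q_I^{-1}),\qquad \Psi_{\rm rotating}=\varepsilon(f_0-f_2). \tag{3.6}
$$

We define the mass as the charge of
$$
\xi=\frac CM\,\partial_\tau-\frac{J}{\ell^2\Delta^2M}\,\partial_\varphi . \tag{3.7}
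$$
By (3.5), the condition $E[\xi]=M$ is exactly (1.2). The freedom in this choice is determined below.

## 4 Thermodynamics of $U(1)^n$-charged accelerating black holes

We state the results first. As a function of the thermodynamic charges,
$$
\Psi=\operatorname*{ext}_{\Lambda_I>1/2}\Big[\sum_Iw_I(\sigma_I+g^2s^2)\Lambda_I-2s(\nu_+\Pi_+-\nu_-\Pi_-)\Big],\qquad
\Pi_\pm=\prod_I(\Lambda_I\mp\tfrac12)^{w_I}. \tag{4.1}
$$
The stationary point exists and is unique for all $S>0$, all real $Q_I$ and all $\nu_+>\nu_->0$. The two products have the form of the gravitational blocks of supersymmetric entropy functions [22], although (4.1) holds at nonzero temperature.

Write $\Psi_\pm=\partial\Psi/\partial\nu_\pm$ and $\Psi_g=\partial\Psi/\partial g^2$. We keep $J$ in the following formulas for use in section 5:
$$
\begin{gathered}
T=\frac{CT_*}{M},\qquad \Phi=\frac{C\Phi_*}{M},\qquad \Omega=\frac1M\Big(C\Omega_*+\frac{J}{\ell^2\Delta^2}\Big),\\
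V=\frac{4\pi}{3M}\Big(\frac C4\Psi_g+\ell^4C^2\Delta^2+\frac{J^2}{\Delta^2}\Big),\\
\lambda_\pm=\frac1{2M}\Big(C\Psi_\pm\pm\frac{\nu_\mp\Psi}{4\Delta^2}\mp2\ell^2C\Delta-\frac{4J^2}{\ell^2\Delta^3}\Big).
\end{gathered} \tag{4.2}
$$
For the static family $J=0$, and
$$
\begin{gathered}
T_*=\frac1{2\pi}\Big(g^2s\sum_Iw_I\Lambda_I-\nu_+\Pi_++\nu_-\Pi_-\Big),\qquad \Phi_{*I}=8Q_I\Lambda_I,\\
\Psi_\pm=\mp2s\Pi_\pm,\qquad \Psi_g=s^2\sum_Iw_I\Lambda_I.
\end{gathered} \tag{4.3}
$$
We now derive these statements.

**The mass formula.** Equation (2.3) and $F(-u)=0$ give
$$
\nu_+=\frac{D}{2f_\infty},\qquad \frac{\nu_+}{\nu_-}=\prod_Iq_I^{w_I},\qquad s=\frac{f(-u)}{u},\qquad g^2s^2=B-D(u+u^{-1}). \tag{4.4}
$$
Set $\Lambda_I=\frac12(q_I+u)/(q_I-u)$, $D_\pm=Du^{\pm1}$ and $z_I=\sigma_I+g^2s^2$. After eliminating $B$ and $f_\infty$, equations (2.6) and (4.4) are equivalent to
$$
D_\pm=2s\nu_\pm\Pi_\pm,\qquad z_I=\frac{D_+}{\Lambda_I-\frac12}-\frac{D_-}{\Lambda_I+\frac12}. \tag{4.5}
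$$
These are the stationarity conditions of (4.1). Since $z_I=D(q_I-u)(1-1/uq_I)$, we have
$$
\sum_Iw_Iz_I\Lambda_I=\frac D2\sum_Iw_I(q_I-q_I^{-1})+D_+-D_- .
$$
The stationary value in (4.1) therefore equals (3.6).

Moreover, $z_I>0$ and $q_I>u$ imply $q_I>1$. Thus $\nu_+>\nu_-$ and $C>0$, so the two conical singularities can never both be removed.

**The first law.** The horizon value of $A_{I\tau}$ is $8Q_I\Lambda_I$. Differentiating $F/y^2$ at $y=-u$ gives
$$
\frac{F'(-u)}{f(-u)}=2g^2s\sum_Iw_I\Lambda_I-\frac{D_+-D_-}{s}.
$$
So $T_*$ and $\Phi_{*I}$ in (4.3) are the geometric quantities. When (4.1) is varied, the terms in $\delta\Lambda_I$ drop out, leaving
$$
\delta\Psi=8\Big(T_*\delta S+\Omega_*\delta J+\sum\Phi_*\delta Q\Big)+\Psi_+\delta\nu_++\Psi_-\delta\nu_-+\Psi_g\,\delta g^2 \tag{4.6}
$$
with $J=0$.

Now vary (1.2), using $\partial C/\partial\nu_\pm=\pm\nu_\mp/4\Delta^2$ and $\delta\nu_\pm=-4\delta\mu_\pm$. This gives the first law (1.3) with the coefficients (4.2). Under a rescaling of lengths, $(M,S,J,Q,P,\mu_\pm)$ have weights $(1,2,2,1,-2,0)$, so Euler's theorem gives (1.4).

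**Existence and uniqueness.** For given $D_\pm>0$, the second equation in (4.5) has exactly one root $\Lambda_I>1/2$. It is the minimizer in
$$
\mathcal H=\sum_Iw_I\min_\Lambda\Big[z_I\Lambda-D_+\log(\Lambda-\tfrac12)+D_-\log(\Lambda+\tfrac12)\Big]+\sum_\pm\pm D_\pm\Big(\log\frac{D_\pm}{2s\nu_\pm}-1\Big).
$$
The first equations in (4.5) say that $(D_+,D_-)$ is a critical point of $\mathcal H$. With $r_I=(2\Lambda_I-1)/(2\Lambda_I+1)$ and $\sum w_I=2$, the Hessian is
$$
\delta^2\mathcal H=-\sum_I\frac{w_I}{2}\,\frac{(\delta D_+-r_I\delta D_-)^2+(D_+\delta D_--r_ID_-\delta D_+)^2/(D_+D_-)}{D_+-r_I^2D_-}.
$$
It is negative definite, because $D_+-r_I^2D_->D_+-r_ID_-=z_I(\Lambda_I-\frac12)>0$. Hence there is at most one critical point, and it depends analytically on the data.

For existence, let $e^{2\theta_0}=\nu_+/\nu_-$, $u=e^\theta$ and $q_I=e^{\theta_I}>1$. The charge conditions read $\cosh\theta_I=\cosh\theta+z_I/2D$. For each $|\theta|<\theta_0$, the condition $\sum w_I\theta_I=2\theta_0$ then fixes $D$ by monotonicity. The remaining equation is
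$$
s=\frac{D}{2\nu_+u}\prod_I(q_I-u)^{w_I}.
$$
As $|\theta|\to\theta_0$, we have $D\to\infty$ and $\theta_I\to\theta_0$. The right side diverges as $\theta\to-\theta_0$. It tends to zero as $\theta\to\theta_0$, where $q_I-u=O(1/D)$. By continuity it takes every positive value.

**The normalization $\alpha$.** Consider $\xi=N^{-1}\partial_\tau$, with $N$ any nonzero function of the parameters. Its charge is $E_*/N$. At fixed $\mu_\pm$ and $\ell$, equations (3.5) and (4.6) give $T\delta S+\sum\Phi\delta Q=\delta E_*/2N$. The first law therefore holds if and only if
$$
\delta(E_*/N^2)=0\quad\text{at fixed }\mu_\pm,\ \ell. \tag{4.7}
$$
On a connected family, the only freedom is a factor depending on $\mu_\pm$ and $\ell$. The choice (3.7) is $E_*/N^2=C$.

To compare with [14], move the axes to $x=\pm1$ and set
$$
y=-\frac1{ar},\quad \tau=\frac{aK}{\alpha}t,\quad f=\frac{\prod_I(1+ab_Ix)^{w_I}}{a^2K},\quad G=\frac{(1-x^2)(1+2amx+a^2e^2x^2)}{a^2K^2},
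$$
where $a$ is the acceleration. With $\Xi=1+a^2e^2$, equations (2.3) and (3.5) give
$$
K\nu_\pm=\frac{\Xi\pm2am}{\prod_I(1\pm ab_I)^{w_I}},\qquad \Psi=\frac{4m_0}{aK^2},\qquad
m_0=m-\frac12\sum_Iw_Ib_I\frac{\Xi-2a^2mb_I}{1-a^2b_I^2}.
$$
Requiring $\xi=\partial_t$ yields
$$
\boxed{\ \alpha^2=\frac{am_0}{C}-a^2\ell^2K^2\Delta^2\ } \tag{4.8}
$$
Since $C=a(m-\frac12\sum w_Ib_I)+O(a^3)$, we get $\alpha=1+O(a^2)$ for every $n$ and all weights. The general normalization of [14] is $E_*/N^2=1$, which is (4.8) multiplied by $C$. This explains why it vanishes at $a=0$.

The single-charge solution of [14] has $m=c+b/2$, $e^2=2bc$, $b_1=b$ and $b_2=0$. With $a_1=(1-\zeta^2)/(1+\zeta^2)$ and $k_\pm=(1\pm2ac)(1\pm ab)^{a_1}$, equation (4.8) becomes
$$
\alpha^2=a(2c+a_1b)\frac{k_++k_-}{k_+-k_-}-\frac{a^2\ell^2}{4}(k_++k_-)^2. \tag{4.9}
$$
This equals $1-a^2\ell^2$ for $b=0$ or $\zeta=1$, and $\Xi(1-a^2\ell^2\Xi)$ for $\zeta=0$, in agreement with [6, 7, 14].

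## 5 Thermodynamics of rotating dyonic accelerating black holes

For the solution (2.8) the result is
$$
\Psi=\frac{\mathcal U^2-256|\mathcal Q\cdot\mathcal Q|^2+64J^2}{2\varepsilon s}-\frac{\varepsilon s}{2},\qquad
\mathcal U=g^2s^2+2\Delta s+16|\mathcal Q|^2. \tag{5.1}
$$
With $\mathcal X=1+8PS/3\Delta$, equation (1.2) becomes
$$
\boxed{\ M^2=\frac{\Delta S}{4\pi}\bigg[\Big(\mathcal X+\frac{4\pi|\mathcal Q|^2}{\Delta S}\Big)^2-\Big(\frac{4\pi|\mathcal Q\cdot\mathcal Q|}{\Delta S}\Big)^2\bigg]+\mathcal X\Big(\frac{\pi J^2}{\Delta S}-\ell^2C^2\Delta^2\Big)\ } \tag{5.2}
$$
When $\mathcal Q\cdot\mathcal Q=0$ the scalars vanish, and (5.2) reduces to the formula of [8]. The other quantities are given by (4.2), with
$$
\begin{gathered}
T_*=\frac{\partial_s\Psi}{4\pi},\qquad \Omega_*=\frac{8J}{\varepsilon s},\qquad
(\Phi_{*e}+i\Phi_{*m})_i=\frac{4}{\varepsilon s}\big[\mathcal U\mathcal Q_i-16(\mathcal Q\cdot\mathcal Q)\bar{\mathcal Q}_i\big],\\
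\Psi_\pm=\frac{\mathcal U\mp\Psi}{\varepsilon}\mp s,\qquad \Psi_g=\frac{\mathcal Us}{\varepsilon}.
\end{gathered} \tag{5.3}
$$

**The mass formula.** For general $y$ define $s(y)=2f(y)/(y^2-1)$ and $\mathcal V=-2\varepsilon f_1y/(y^2-1)$. Equations (2.2) and (2.8) give
$$
\frac{4F}{(y^2-1)^2}=\mathcal U-\mathcal V,\qquad \mathcal V^2=\varepsilon^2(s+2f_0)(s-2f_2),
$$
with $\mathcal U$ evaluated at $s(y)$. Eliminating $f_0f_2$ with (2.9), we obtain
$$
\frac{4F\,(\mathcal U+\mathcal V)}{(y^2-1)^2}=2\varepsilon s\,\big[\Psi(s)-\varepsilon(f_0-f_2)\big], \tag{5.4}
$$
where $\Psi(s)$ denotes the right side of (5.1). At the horizon $F=0$, so (5.1) agrees with the holographic value (3.6). There $\mathcal V=\mathcal U>0$, which also shows that $\varepsilon>0$.

**The first law.** We compare each geometric potential with the corresponding derivative of (5.1).

- Differentiate (5.4) at $y_h$, using $s'(y)=2\mathcal V/[\varepsilon(y^2-1)]$. This gives $\partial_s\Psi=F'(y_h)/f(y_h)=4\pi T_*$.
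- From (2.3) and (2.9), $\Omega_*=-2j/s=8J/\varepsilon s=\frac18\partial_J\Psi$.
- On the horizon $\vartheta_1(\xi_h)=1/f(y_h)$ and $\vartheta_2(\xi_h)=0$, so the complex potential is $-4L_i(y_h)/f(y_h)$. Using $\mathcal V=\mathcal U$ and (2.9), this is the expression in (5.3). It equals $\frac14\partial\Psi/\partial\bar{\mathcal Q}_i$.

Thus (4.6) holds, and (1.3) and (1.4) follow as before.

**The choice of frame.** A general Killing vector $\xi=N^{-1}\partial_\tau-\omega\partial_\varphi$ has charge $M_\xi=E_*/N+\omega J$. At fixed $\mu_\pm$ and $\ell$, its first law reads
$$
\delta M_\xi=\frac{\delta E_*}{2N}+\omega\,\delta J .
$$
For $T_*\ne0$ the differentials $\delta E_*$ and $\delta J$ are independent. The law then says that $M_\xi$ is locally a function of $(E_*,J;\mu_\pm,\ell)$, with $N^{-1}=2\partial_{E_*}M_\xi$ and $\omega=\partial_JM_\xi$. The expression for the charge becomes
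$$
M_\xi=2E_*\,\partial_{E_*}M_\xi+J\,\partial_JM_\xi. \tag{5.5}
$$
Conversely, every solution of (5.5) with $\partial_{E_*}M_\xi\neq0$ defines a frame with a first law. The choice (1.2) is the solution that reproduces the hairless conventions of [7, 8].

**The BPS bound.** Set $\ell=1$ and define $Z_\pm=\sqrt2(\mathcal Q_1\pm i\mathcal Q_2)$. Then $Z_+=Q_e+iQ_m$ is the graviphoton charge in the normalization of [15]. We have
$$
\mathcal U^2-256|\mathcal Q\cdot\mathcal Q|^2=\mathcal R^2+16|Z_+|^2(s^2+2\Delta s),\qquad \mathcal R=s^2+2\Delta s-4|Z_+|^2+4|Z_-|^2 .
$$
Inserting this into (1.2) and completing the square gives
$$
M^2=\Big(|Q_e|+\frac{|J|}{\Delta}\Big)^2+\frac{\mathcal R^2+16(s|Q_e|-2|J|)^2}{32\Delta s}+\Big(Q_m^2-\frac{\varepsilon^2}{16}\Big)\Big(1+\frac{s}{2\Delta}\Big). \tag{5.6}
$$
Every black hole in the family with $|Q_m|\ge\mu_--\mu_+$ therefore satisfies
$$
M\ge|Q_e|+\frac{|J|}{\Delta}. \tag{5.7}
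$$

The near-horizon limits of the supersymmetric extremal solutions are the spindles of [15], as shown in [17]. Their Euler characteristic is $2\Delta$. Equations (2.36) and (2.41) of [15] state that
$$
|Q_m|=\frac\varepsilon4,\qquad S=\frac\pi2\Big(\sqrt{\Delta^2+4|Z_+|^2-4|Z_-|^2}-\Delta\Big).
$$
So the last term of (5.6) vanishes, and $\mathcal R=0$. Extremality, $\partial_sM^2=0$, then forces $s|Q_e|=2|J|$. These solutions therefore saturate (5.7). This extends the BPS relation of minimal supergravity [9] to the hairy black holes, as anticipated in [15].

## 6 Summary and discussion

We have obtained the holographic mass, a closed mass formula and the extended first law for static accelerating black holes with any number of charges, and for rotating dyonic accelerating black holes with an axion and a dilaton. Both cases rest on one identity. At fixed tensions and pressure, the energy conjugate to $\partial_\tau$ obeys
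$$
\delta E_*=2\Big(T_*\delta S+\Omega_*\delta J+\sum\Phi_*\delta Q\Big).
$$
The factor of two explains why time must be rescaled and why the mass is a square root. It also determines all admissible normalizations, including (4.8).

The mass is defined where the right side of (1.2) is positive, and we have not shown that slow acceleration alone guarantees this. As in earlier work on the C metric, the boundary fields vary along the family. The first law is thus an exact relation among these solutions, and we make no claim about an ensemble with fixed boundary sources.

The general eight-charge solution of [17] is not of the form (2.1) and is not covered here. Its first law contains a scalar work term even without acceleration [16]. It would be interesting to know whether the factor of two survives once that term is included.

## Appendix A. Field equations of the static solutions

Let $d=x-y$, $\kappa=f'/f$ and $\Sigma=\sum w_IX_I$. Then $\sqrt{-g}=f(x)f(y)/d^4$, and
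$$
\mathcal D\phi\equiv\sqrt{-g}\,\Box\phi=\partial_x(G\,\partial_x\phi/d^2)+\partial_y(F\,\partial_y\phi/d^2).
$$
The density $\sqrt{-g}X_I^{-2}\mathcal F_I^{y\tau}=8Q_Iq_I/(x+q_I)^2$ is independent of $y$, so the Maxwell equations hold. Also
$$
\sqrt{-g}\,X_I^{-2}\mathcal F_I^2=-4w_Ie_I,\qquad e_I\equiv\frac{\sigma_Iq_I^2}{(x+q_I)^2(y+q_I)^2}.
$$

The operator $\mathcal O[H]=\partial_x(H(x)/d^2)+\partial_y(H(y)/d^2)$ annihilates quadratics and sends $1/(x+q)$ to $-(x+q)^{-2}(y+q)^{-2}$. Since $G$ is cubic and $G(-q_I)=-\sigma_Iq_I^2$,
$$
\mathcal O\big[G/(x+q_I)\big]=e_I,\qquad \mathcal O[G']=0. \tag{A.1}
$$

The scalar equations require $\mathcal Du_I-e_I+g^2\sqrt{-g}\,(2X_I\Sigma-X_I^2)$ to be independent of $I$. Put $v_I=1/(y+q_I)$. By (A.1), the $I$-dependent part of the first two terms is
$$
-g^2\partial_y\big(f(y)^2v_I/d^2\big)=-\frac{g^2f(y)^2}{d^4}\Big[2dv_I\big(1+d\kappa(y)\big)-d^2v_I^2\Big].
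$$
The potential term cancels this, because $X_I=(1+dv_I)\sqrt{f(y)/f(x)}$.

The sum and difference of the $\tau\tau$ and $\varphi\varphi$ Einstein equations are
$$
\mathcal D\log\frac{\sqrt{FG}}{d^2}=g^2\sqrt{-g}\,U,\qquad
\mathcal D\log\Big(\frac{f(x)}{f(y)}\sqrt{\frac FG}\Big)=\sum_Iw_Ie_I .
$$
In the second equation the $g^2$ terms cancel, and the left side is $\mathcal O[G\kappa-G'/2]$. It therefore follows from (A.1). Multiplied by $d^4$, the first equation reads
$$
6(F+G)+3d(F'-G')+\tfrac12d^2(F''+G'')=g^2\big[6f^2+3d(f^2)'+\tfrac12d^2(f^2)''\big](y).
$$
This holds because the terms in $G(x)$ and $G(y)$ cancel for a cubic polynomial.

The bracket in (2.1) is here a product metric. The conformal transformation of the Ricci tensor reduces the remaining equations to
$$
\frac{2\partial_x\partial_y\psi}{\psi}=\sum_Iw_I\partial_xu_I\partial_yu_I,\qquad
\frac{2(\partial_x^2\psi+\kappa(x)\partial_x\psi)}{\psi}=\sum_Iw_I(\partial_xu_I)^2,
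$$
together with the second equation with $x\leftrightarrow y$. Both sides of the first equal $(\kappa(x)-\kappa(y))/d+\kappa(x)\kappa(y)/2$. Both sides of the second equal $-\kappa'-\kappa^2/2$.

## Appendix B. The electric Weyl tensor

In the coordinates $\hat x,\hat y$, the bracket in (2.1) keeps its form, with $f=\cos\gamma$, $h=\sin\gamma$, $G=g^2p$, $F=g^2(1-p)$ and $W=\cos(\gamma(\hat x)-\gamma(\hat y))$. Its curvature is proportional to $g^2$, so we set $g=1$.

Take $e^0=\sqrt F\vartheta_1$, $e^1=d\hat y/\sqrt F$, $e^2=d\hat x/\sqrt G$ and $e^3=\sqrt G\vartheta_2$. The connection is
$$
\begin{gathered}
\omega^0{}_1=\mathsf ae^0+\mathsf le^3,\qquad \omega^0{}_2=\mathsf me^3,\qquad \omega^0{}_3=\mathsf le^1-\mathsf me^2,\\
\omega^3{}_2=\mathsf be^3-\mathsf me^0,\qquad \omega^3{}_1=-\mathsf le^0,\qquad \omega^1{}_2=0,
\end{gathered}
$$
where
$$
\mathsf a=W\partial_{\hat y}\frac{\sqrt F}{W},\qquad \mathsf b=W\partial_{\hat x}\frac{\sqrt G}{W},\qquad
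\mathsf m=\frac{\sqrt F\,\dot\gamma(\hat x)}{2W},\qquad \mathsf l=\frac{\sqrt G\,\dot\gamma(\hat y)}{2W}.
$$
With subscripts denoting frame derivatives, the Weyl components that we need are
$$
\begin{gathered}
\hat C^{01}{}_{01}=\hat C^{32}{}_{32}=-2\hat C^{02}{}_{02}=-2\hat C^{31}{}_{31}=-\tfrac13(\mathsf a_1+\mathsf a^2+\mathsf b_2+\mathsf b^2-4\mathsf l^2-4\mathsf m^2),\\
\hat C^{01}{}_{31}=-\hat C^{02}{}_{32}=\tfrac12(\mathsf m_2-\mathsf l_1),\qquad
\hat C^{01}{}_{32}+\hat C^{02}{}_{31}=-3(\mathsf{am}+\mathsf{bl}),
\end{gathered}
$$
and $\hat C^{01}{}_{02}=\hat C^{31}{}_{32}=0$.

The unit normal is $\sqrt p\,e_2-\sqrt{1-p}\,e_1$. Put $v=1-2p$ and expand to first order in $\hat x-\hat y$. This gives
$$
\mathcal W^0{}_0=\tfrac14(1+3v)\mathcal A,\qquad \mathcal W^3{}_3=\tfrac14(1-3v)\mathcal A,\qquad \mathcal W^0{}_3=\sqrt{p(1-p)}\,\mathcal B,
$$
$$
\mathcal A=\tfrac1{12}\dddot v+\tfrac12\dot v\dot\gamma^2+v\dot\gamma\ddot\gamma,\qquad
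\mathcal B=v\big(\tfrac14\dddot\gamma-\dot\gamma^3\big)-\tfrac38(\ddot v\dot\gamma-\dot v\ddot\gamma).
$$
In the coordinate basis,
$$
\begin{aligned}
\mathcal W^\tau{}_\tau&=\tfrac14(1+3v\cos2\gamma)\mathcal A+\tfrac12v\mathcal B\sin2\gamma\\
&=\frac{d}{d\hat x}\bigg[\frac{\ddot v}{48}+\frac{v\dot\gamma^2}{8}+\Big(\frac{2v\ddot v-\dot v^2}{32}+\frac{v^2\dot\gamma^2}{4}\Big)\cos2\gamma+\Big(\frac{v^2\ddot\gamma}{8}-\frac{v\dot v\dot\gamma}{16}\Big)\sin2\gamma\bigg].
\end{aligned}
$$
At the poles $v=1$ and $\gamma=0$, so the bracket equals $-\ddot p/6-\dot p^2/8+3\dot\gamma^2/8$. Restoring $g^2$ in $E_*=\frac14\int\mathcal W^\tau{}_\tau\,d\hat x$ gives (3.4).

## Appendix C. The rotating solution in its original variables

In this appendix $\alpha$, $a$, $\mathcal Z$, $\hat M$, $\hat k$, $Z_i$, $\Delta_u$ and $(t,r,u,\phi)$ have the meanings of section 2.1 of [17]. In particular, $\alpha$ is the acceleration and $a$ is the rotation parameter.

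Take the parametrization (2.12) of [17], with axial period $2\pi/K$. Define $\Upsilon=1-\alpha^2|\mathcal Z|^2$ and $b=\alpha a/\Upsilon$. The substitution is
$$
\begin{gathered}
x=\frac ua,\qquad y=-\frac1{\alpha r},\qquad \partial_\tau=\frac{\partial_t+\alpha b\,\partial_\phi}{\alpha K},\qquad \partial_\varphi=\frac{\alpha\partial_\phi-b\,\partial_t}{\alpha K},\\
f_0=\frac1{\alpha^2K},\qquad j=-bf_0,\qquad f_1=(1+b^2)\Upsilon f_0,\qquad \mathsf c=(1+ib)\alpha f_0\mathcal Z,\\
\mathcal Q_i=\frac{Z_i}{2\sqrt2K\Upsilon},\qquad \varepsilon=\frac{4\alpha\hat M}{K\Upsilon},\qquad G=\frac{\alpha^2f_0^2(1+b^2)}{a^2}\Delta_u .
\end{gathered}
$$
It turns the fields (2.4) of [17] into our (2.1) and (2.8), up to a pure gauge term. The definition of $\hat k$ in [17] fixes the last term of $G$. Its constraint (2.7) and its angular momentum (2.13) give the first and last relations in our (2.9). The middle relation holds identically.

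It remains to check the dual potentials. Write $d(A_i+i\tilde A_i)=-4(\mathfrak e\,dy\wedge\vartheta_1+\mathfrak b\,dx\wedge\vartheta_2)$. Differentiating (2.8) gives
$$
W(\mathfrak e-i\mathfrak b)=2f_1\mathsf c\,(x-y)\Gamma_i,\qquad
W(\bar{\mathfrak e}-i\bar{\mathfrak b})=2f_1\big[f_0+f_2xy-ij(1-xy)\big]\Gamma_i,
$$
$$
\Gamma_i=\bar{\mathcal Q}_i\big[f_0+ij-(f_2-ij)xy\big]-\bar{\mathsf c}\,\mathcal Q_i(x+y).
$$
The ratio of the two expressions is $\mathsf w=(1+i\mathcal S)/(1-i\mathcal S)$. With the orientation of [17], this is the component form of $d\tilde A_i=e^{-\phi}*dA_i+\chi\,dA_i$.
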